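\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\dev}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Static solutions without symmetry, a uniqueness gap and gravitational lensing in Einstein--Kalb--Ramond theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static solutions of the Einstein--Kalb--Ramond (KR) equations with negative KR energy and two asymptotically flat ends are studied without assuming spatial symmetry. Such a solution carries an invariant $D$, built from the changes of the axion and of the redshift between the ends. It is known that $D\le\pi$ forces the Ellis--Bronnikov wormhole. We prove that the same conclusion holds for $D<\pi+\eps_0$, where $\eps_0>0$ is a universal constant, independent of the topology and of the number and sizes of the throats. The spherical formulae for lensing and perihelion precession therefore hold for every solution in this range.
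\end{abstract}
\maketitle

\section{Introduction}

The Kalb--Ramond (KR) two-form is part of the massless spectrum of string theory, and its field strength can be read as a totally antisymmetric torsion. In four dimensions it is dual to an axion. Kar, SenGupta and Sur \cite{kss} asked which static geometries this field supports, and whether the exact wormhole known to them was the only one. Assuming spherical symmetry, they found a two-parameter solution as a series in $1/r$ and computed its effect on light bending and on planetary orbits. Their KR field has negative energy density, so their equations are those of a massless phantom scalar. The spherical solutions of that system are known in closed form, and the only regular two-ended ones are the wormholes of Ellis and Bronnikov \cite{ellis,bron,mn}.

Much less is known without spherical symmetry. Yazadjiev \cite{yaz} proved that a static two-ended solution is of Ellis--Bronnikov type provided that a combination $D$ of its asymptotic data is at most $\pi$. Nozawa, Miyamoto and Torii \cite{nmt} recently extended this theorem to all dimensions and recast it as the inequality $D\ge\pi$, with equality only for Ellis--Bronnikov. They also found non-spherical five-dimensional solutions with $D=2\pi/\sqrt3$. Superpositions of several wormholes, and solutions with more than two ends, are studied in \cite{clement,eks,makita}. The uniqueness proofs of \cite{yaz,nmt} stop at $D=\pi$ and give no information about any larger value.

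In this paper we go past that threshold in four dimensions. We show that there is no solution with $\pi<D<\pi+\eps_0$, for a universal $\eps_0>0$. A perturbative analysis of the Ellis wormhole is not enough for this. Two sheets joined by many small, widely separated throats solve the equations approximately, with $D$ arbitrarily close to $\pi$, and there is no bound on the number of throats or on the ratios of their sizes. We first prove that every solution with $D$ close to $\pi$ has this form. We then show by a virial identity that no such configuration is in equilibrium. The strategy is modelled on blow-up analysis with a Pohozaev obstruction for the Yamabe equation, and on the balancing of catenoidal necks in minimal surfaces \cite{schoen,traizet}.

\section{Static solutions in a Kalb--Ramond background}

As in \cite{kss}, we neglect the Chern--Simons term, take the KR energy to be negative, and write the field strength as the dual of the gradient of a single-valued axion $\varphi$. In signature $(-+++)$, with $\varphi$ suitably normalized, the field equations are $R_{\mu\nu}=-2\partial_\mu\varphi\,\partial_\nu\varphi$ and $\Box\varphi=0$. For static fields,
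\begin{equation}
ds^2=-e^{2U}dt^2+e^{-2U}h,\qquad \Ric(h)=2dU^2-2d\varphi^2,\qquad \Delta U=\Delta\varphi=0 .
\end{equation}
By a \emph{static wormhole} we mean a smooth solution on a complete, connected, orientable three-manifold $(\M,h)$ which, outside a compact set, consists of two copies of $\mathbb R^3$ minus a ball. On each of these ends $U$ and $\varphi$ tend to constants, and $\partial^k(h_{ij}-\delta_{ij})=O(r^{-2-k})$ for $k\le3$. This is the fall-off of \cite{yaz,nmt}, in which the mass term is carried by $U$. Denoting the limits by $U_\pm$ and $\varphi_\pm$, we set
\begin{equation}
D^2=(\varphi_+-\varphi_-)^2-(U_+-U_-)^2 .
\end{equation}

By the maximum principle, $U$ and $\varphi$ are affine functions of one harmonic function. If $D^2\le0$ then $\Ric\ge0$, which the splitting theorem forbids on a manifold with two asymptotically flat ends. Hence $D>0$, and the equations reduce, as in \cite{yaz}, to
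\begin{equation}\label{main}
\Ric=-2\,d\psi^2,\qquad \Delta\psi=0,\qquad \psi\to\pm D/2\ \text{ at the two ends}.
\end{equation}
The Ellis--Bronnikov family corresponds to
\begin{equation}\label{EB}
h=dl^2+(l^2+q^2)\,d\Omega^2,\qquad \psi=\arctan(l/q),\qquad D=\pi .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{There is a universal constant $\eps_0>0$ such that every static wormhole with $D<\pi+\eps_0$ is an Ellis--Bronnikov wormhole. In particular, $D$ takes no value in $(\pi,\pi+\eps_0)$.}
\medskip

We consider two cases.

\subsection{Case: $D\le\pi$}

It is proved in \cite{yaz}, and again in Theorem 1 of \cite{nmt}, that a static wormhole with $0<D\le\pi$ is given by (\ref{EB}). We take this result as known.

\subsection{Case: $D=\pi+\eps$ with $\eps>0$}

We must exclude small $\eps$. Write
\[
W=|\nabla\psi|,\qquad \ell=D/2-|\psi|>0,\qquad S(\delta)=\{|\psi|\le\pi/2-\delta\}.
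\]
Each slab $S(\delta)$ is compact. The symbol $|\Ric|$ denotes the operator norm. Constants $C$ and $c$ do not depend on the solution or on the tolerance $\theta$ introduced below, unless we say otherwise. Limits are taken along subsequences. Bounds on $W$ give bounds on the curvature and on all its derivatives, by elliptic regularity for (\ref{main}) in harmonic coordinates.

\subsubsection{Local identities}

Let $F$ be harmonic on a three-manifold, and put $w=|\nabla F|^{1/2}$ and $n=\nabla F/|\nabla F|$. The Bochner formula and the refined Kato inequality give, where $w>0$,
\begin{equation}\label{boch}
\frac{\Delta w}{w}=\frac12\Ric(n,n)+\frac{|\nabla^2F|^2-\frac32\big|\nabla|\nabla F|\big|^2}{2|\nabla F|^2}\ \ge\ \frac12\Ric(n,n).
\end{equation}
Where $W>0$ and $|\psi|<\pi/2$, define
\[
Y=\nabla^2\psi-\tan\psi\,(W^2h-3\,d\psi^2),\quad y=Y(\nabla\psi,\cdot),\quad
\dev=\frac{\cos\psi\,|Y|}{W^2},\quad p=\ln\frac{\sqrt W}{\cos\psi}.
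\]
The tensor $Y$ is traceless and vanishes for (\ref{EB}), so $\dev$ is a scale-invariant measure of the deviation from that solution. Differentiating $W^2$ and using (\ref{boch}) with $F=\psi$, we find
\begin{equation}\label{peq}
dp=\frac{y}{2W^2},\qquad
\mathrm{div}(\cos^2\psi\,\nabla p)=\cos^2\psi\left[\frac{|Y|^2}{2W^2}-\frac{|y|^2}{W^4}\right]=O(\dev^2W^2).
\end{equation}
This is an identity of the Israel--Robinson type \cite{rob}; see also \cite{nmt}. By (\ref{main}), planes containing $\nabla\psi$ have sectional curvature $-W^2$, and the plane orthogonal to $\nabla\psi$ has curvature $W^2$. Commuting derivatives therefore gives
\begin{equation}\label{cod}
\begin{split}
\nabla^iY_{ij}&=\tan\psi\;y_j,\\
\nabla_iY_{jk}-\nabla_jY_{ik}&=-\tan\psi\left[2(y_ih_{jk}-y_jh_{ik})+3(\psi_iY_{jk}-\psi_jY_{ik})\right].
\end{split}
\end{equation}
This system is linear in $Y$ and overdetermined elliptic.

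\subsubsection{Necks}

Let $\theta>0$ be small. A \emph{$\delta$-neck} is a connected component of $S(\delta)$ on which $W>0$ and $\dev\le\theta$. It is the product of an interval and a level surface $\Sigma$ of $\psi$. The flux $4\pi q=\oint_\Sigma W$ does not depend on the level.

The second fundamental form of $\Sigma$ is $W\tan\psi\,h_\Sigma+O(\theta W\sec\psi)$, so its Gauss curvature is
\begin{equation}\label{gauss}
K=(1+O(\theta))\,W^2\sec^2\psi .
\end{equation}
By (\ref{peq}), the function $\cos\psi/W$ has gradient at most $\theta$ along $\Sigma$. Myers' argument then bounds the diameter of $\Sigma$ by $C\cos\psi/W$, so $W$ is constant on $\Sigma$ up to a factor $1+O(\theta)$. Being orientable, $\Sigma$ is a sphere. The Gauss--Bonnet theorem now gives, throughout the neck,
\begin{equation}\label{Wq}
W=(1+O(\theta))\,q^{-1}\cos^2\psi .
\end{equation}
Thus the level surfaces are nearly round, with radius close to $q/\cos\psi$. Away from its boundary the neck has bounded geometry at that scale.

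\medskip\noindent\textbf{Lemma 1.} \emph{For small $\theta$, every $\delta$-neck satisfies $\dev\le C\theta\,(\delta/\cos\psi)^{3/4}$.}

\medskip\noindent\emph{Proof.} Otherwise there are necks with $\theta\to0$, and maximum points $x$ of $\dev\cos^{3/4}\psi$, for which $\dev(x)/[\theta(\delta/\cos\psi(x))^{3/4}]\to\infty$. Since $\dev\le\theta$, it follows that $\cos\psi(x)/\delta\to\infty$. Rescale the metric by the radius of the level sphere through $x$. Up to scale, the limit is $dl^2+\rho^2d\Omega^2$, with either $\rho^2=1+l^2$ on $\mathbb R$ or $\rho=l$ on $(0,\infty)$. The ratio $\cos\psi/\cos\psi(x)$ tends to a multiple of $1/\rho$.

Normalize $Y$ to have unit norm at $x$. By the choice of $x$ it is locally bounded, and by (\ref{cod}) it converges smoothly to some $Y_\infty\neq0$. Likewise $dp/\dev(x)$ converges to some $dp_\infty$ with $|dp_\infty|\le C\rho^{-1/4}$. The right side of (\ref{peq}) is quadratic and drops out, leaving $\mathrm{div}(\rho^{-2}\nabla p_\infty)=0$. The spherical harmonic components of degree $k$ satisfy
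\[
p_k''=k(k+1)\rho^{-2}p_k,\qquad |p_0'|\le C\rho^{-1/4},\qquad |p_k|\le C\rho^{3/4}\quad(k\ge1).
\]
Hence $p_0$ is constant. Let $k\ge1$. In the first geometry $|p_k|$ is convex and sublinear, so it is constant, and the equation makes it zero. In the second geometry $p_k$ is a combination of $l^{k+1}$ and $l^{-k}$, and the bound makes it zero.

Thus $Y_\infty$ has no normal components. By (\ref{cod}) it restricts to a traceless, divergence-free tensor on each sphere. Every such tensor on $S^2$ vanishes, which is a contradiction. $\square$

\medskip
We call the two outer parts of a neck, where $\pm\psi$ is near $\pi/2$, its upper and lower \emph{flanks}. The next lemma says that each flank looks like a point charge in an external potential, and that the two external potentials add up to $\eps$.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix a small $\theta$. Consider $\delta$-necks with $\delta\to0$ and $\eps/\delta\to\gamma\le\theta^2$, and measure lengths in units of $R=q/\delta$. Each flank converges, smoothly on compact subsets, to a convex domain in $\mathbb R^3$ punctured at the origin, with boundary at radius $1+O(\theta)$. On it}
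\begin{equation}\label{flank}
\ell/\delta\ \to\ 1/r+v^\pm,\qquad \Delta v^\pm=0,\qquad |v^\pm|\le C\theta,
\end{equation}
\emph{where $v^\pm$ is regular at the origin. Moreover}
\begin{equation}\label{excess}
v^+(0)+v^-(0)=\gamma .
\end{equation}

\noindent\emph{Proof.} The rescaled curvature is $O(\delta^2)$ on compact sets, so the limit is flat. It is simply connected and develops into $\mathbb R^3$. The function $T=\lim\cos\psi/\delta=\lim\ell/\delta-\gamma/2$ is harmonic, with range $(1,\infty)$. Its level surfaces are positively curved spheres, hence embedded and convex. They are nested and shrink to a point as $T\to\infty$. B\^ocher's theorem and the value of the flux give $T=1/r+v^\pm-\gamma/2$ with $v^\pm$ regular. By (\ref{Wq}), $|\nabla(1/T)|=1+O(\theta)$, so $rT=1+O(\theta)$. The maximum principle then bounds $v^\pm$.

To prove (\ref{excess}), let $\Phi_\pm$ be the flux of $\cos^2\psi\,\nabla p$, in the direction of increasing $\psi$, through the sphere $\psi=\pm(\pi/2-\Lambda\delta)$. By (\ref{peq}), the coarea formula and Lemma 1,
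\[
|\Phi_+-\Phi_-|\le Cq\int_{\Lambda\delta}^{\pi/2}\theta^2(\delta/t)^{3/2}\,dt\le Cq\,\theta^2\delta\,\Lambda^{-1/2}.
\]
In the limit $p=\frac12\ln|\nabla T|-\ln T$ up to a constant, so $\nabla p=-(v^\pm(0)-\gamma/2)\nabla r+O(r)$. Letting first $\delta\to0$ and then $\Lambda\to\infty$, we obtain $\Phi_\pm/(4\pi q\delta)\to\mp(v^\pm(0)-\gamma/2)$. This gives (\ref{excess}). $\square$

\subsubsection{Capping the necks}

The constants will be chosen in the order $\theta$, $\delta_0$, $\eps$, each small in terms of the preceding ones. Put $\delta_*=\eps/\theta^2<\delta_0$. The solution is real analytic, so there are finitely many $\delta_0$-necks. We label them by $j$, and extend each to a $\delta_j$-neck with $\delta_j\in[\delta_*,\delta_0]$ as small as possible. If $\delta_j>\delta_*$, then $\dev=\theta$ somewhere on the boundary of the extended neck. Each extended neck contains only one component of $S(\delta_0)$, so the extended necks are disjoint. Let
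\[
R_j=q_j/\delta_j,\qquad \lambda_j=\delta_j/\theta^2 .
\]

We now remove the middle of each neck and close both flanks with balls. Fix a flank, write $\lambda=\lambda_j$, and use the length unit $\theta^2R_j=q_j/\lambda$. On the annulus $1/5\le r\le3$ the curvature and its derivatives are $O(\lambda^2)$. Normal coordinate patches are Euclidean up to that order. Since the annulus is simply connected, they can be joined into one chart with $h_{ik}=\delta_{ik}+O(\lambda^2)$ in $C^3$. By Lemma 2 and compactness, the chart can be centred so that
\begin{equation}\label{chart}
\ell/\lambda=1/r+v_1+o(1)\quad\text{in }C^3 .
\end{equation}
Here $v_1$ is a Euclidean harmonic function on the ball $r\le 3$, approximating $\theta^2v^\pm(\theta^2x)$. The error tends to zero with $\delta_j$, uniformly over all necks.

Let $\chi$ be a cut-off equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. Let $\sigma(r)$ be a smooth density of total mass $4\pi$, positive for $r<1$, zero for $r\ge1$, and proportional to $e^{-1/(1-r)}$ just below $r=1$. Let $k(r)$ be its Euclidean potential, so that $-\Delta k=\sigma$ and $k=1/r$ for $r\ge1$. On the \emph{cap} $r\le1$, with centre $o_j$, replace the metric and the function $\ell/\lambda$ by
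\[
\chi h+(1-\chi)\,dx^2\qquad\text{and}\qquad k+\chi\,(\ell/\lambda-1/r)+(1-\chi)v_1 .
\]
Doing this on all flanks produces a complete manifold $\Mt$. We keep the letters $h,\psi,\ell,W$ for the modified objects.

On a cap, $\ell$ is comparable to $\lambda$, and $-\Delta\ell$ is comparable to $\lambda\sigma$. For $r\le1/2$ the latter follows from (\ref{chart}). For $1/2\le r\le1$ it follows because the first two derivatives of $1/r-k$ are $O(\sigma)$. The same bound shows that $W^2$ has changed there by $O(\lambda^2\sigma)$, while for $r\le1/2$ we have $|\Ric|=O(\lambda^2)$. Consequently, everywhere on $\Mt$,
\begin{equation}\label{star}
\psi\,\Delta\psi\ge0,\qquad |\Ric|\le2W^2+C\ell\,|\Delta\psi| .
\end{equation}
Outside the caps, (\ref{main}) still holds. The integral of $|\Delta\psi|$ over either cap of neck $j$ is $4\pi q_j$.

By the maximum principle, the two sets $\{\pm\psi>\pi/2-\delta_0\}\subset\M$ are connected, and each component of $S(\delta_0)$ touches both. So $\Mt$ is connected if some component is not a neck. Otherwise it is the disjoint union of two one-ended manifolds $\Mt_\pm$.

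\subsubsection{Potential theory on the capped manifold}

Small caps have large curvature, so we need estimates that do not depend on their size. We obtain them from a conformal time change, an idea taken from \cite{cmt}. For a function $\eta$, the operator $\mathcal L=e^{-2\eta}\Delta$ is a weighted Laplacian of the metric $e^{2\eta}h$. Its Bakry--\'Emery tensor of dimension $N>3$ is
\begin{equation}\label{BE}
\Ric_N=\Ric-(\Delta\eta)\,h-\Big(1+\frac1{N-3}\Big)d\eta^2 .
\end{equation}
We use two standard consequences of a bound $\Ric_N\ge-(N-1)\beta^2$ \cite{bq,li}. First, the distance $s$ from a point satisfies $\mathcal Ls\le(N-1)\beta\coth\beta s$ weakly. Second, a positive $\mathcal L$-harmonic function $f$ on a ball $B(x,\rho)$ obeys the Cheng--Yau estimate $|\nabla\ln f|(x)\le C(N)(\rho^{-1}+\beta)$. Both need the curvature bound only on the ball concerned.

Put $\delta_1=\sqrt{\delta_0}$, which is much larger than every $\lambda_j$, and define
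\[
\omega=\sup\{W(x):\ x\in\Mt,\ \ell(x)\ge\delta_1\},
\]
with $\omega=0$ if the set is empty. Take $\eta=f_0(\ell)$, where $f_0$ is concave, $f_0(0)=0$, $f_0'(\ell)=4\delta_1-3\ell$ on $[0,\delta_1]$, and $f_0'=0$ beyond $2\delta_1$. Take $N=3+\delta_1$. Where $\ell\le\delta_1$ we have $-\Delta\eta\ge3W^2+\delta_1|\Delta\psi|$, and (\ref{star}) gives $\Ric_N\ge0$. Elsewhere $\Ric_N\ge-3W^2h$. Thus
\begin{equation}\label{BEb}
\Ric_N\ge-3\omega^2h,\qquad \eta=O(\delta_1^2).
\end{equation}
In particular the Cheng--Yau estimate holds on $\Mt$ with $\beta\le C\omega$. Also, the function
\begin{equation}\label{bar}
\int_s^\rho(\beta^{-1}\sinh\beta t)^{1-N}dt
\end{equation}
is subharmonic on the punctured ball of radius $\rho$. Comparison with it gives a weak Harnack inequality: if $\omega$ is bounded, a positive superharmonic function that is bounded below on a ball of fixed radius is bounded below on each larger concentric ball.

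We need a sharper form near a cap. Let $\Gamma_j$ be the Green potential on $\Mt$ of the density $|\Delta\psi|$ on the upper cap of neck $j$. The function $\min(D/2-\psi,\delta_1)$ is positive and superharmonic by (\ref{star}). The Riesz decomposition therefore gives
\begin{equation}\label{riesz}
\ell\ge\sum_j\Gamma_j\qquad\text{where }\psi>0 .
\end{equation}
Suppose that $\delta_0\to0$ and $R_j\omega\to0$. Then, for each fixed $\Lambda$,
\begin{equation}\label{green}
\Gamma_j(x)\ge\big(1-C\theta^2-o(1)\big)\frac{q_j}{d(x,o_j)}\qquad\text{for }2\theta^2R_j\le d(x,o_j)\le\Lambda R_j .
\end{equation}
To see this, note that $B(o_j,R_j/2)$ becomes Euclidean and the density becomes radial. The Dirichlet potential on this ball is a lower bound for $\Gamma_j$, and outside the cap it approaches $q_j(1/d-2/R_j)$. This proves (\ref{green}) at $d=2\theta^2R_j$. To continue outwards, compare with (\ref{bar}). In units of $R_j$ that function tends to $1/s-1/\rho$, and $\rho$ can be taken arbitrarily large. The same statements hold for the lower caps.

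\subsubsection{How far a neck extends}

\noindent\textbf{Lemma 3.} \emph{One can fix $\theta$, and then $\delta_0$ and $\kappa>0$, so that the following holds. If $\delta_i>\delta_*$ and $R_i\omega\le\kappa$, there is a neck $j$ with $\delta_j\ge2\delta_i$ and $R_j\le3R_i$.}

\medskip\noindent\emph{Proof.} Fix a small $\theta$, and suppose there are counterexamples with $\delta_0\to0$ and $R_i\omega\to0$. Consider any neck $j$ with $R_j\omega\to0$. Averaging (\ref{riesz}) and (\ref{green}) over the sphere of radius $R_j/2$ gives $v_j^\pm(0)\ge-C\theta^2$. Since $\gamma\le\theta^2$, equation (\ref{excess}) then yields
\begin{equation}\label{small}
|v_j^\pm(0)|\le C\theta^2 .
\end{equation}
We may assume that $\dev=\theta$ somewhere on the upper boundary of neck $i$. Let $o_i$ be the centre of its upper cap.

We claim that no other cap meets $B(o_i,2R_i)$. A lower cap cannot, because a path to it crosses the range $|\psi|\le1$ and has length at least $2/\omega$. Suppose that the upper cap of a neck $j\ne i$ does. The capped flanks are disjoint, so
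\[
(1-C\theta)R_j\le d(o_i,o_j)\le2R_i+2\theta^2R_j ,
\]
and hence $R_j\le3R_i$. The sphere of radius $R_j/2$ about $o_j$ lies at distance between $R_i/2$ and $4R_i$ from $o_i$. On it $\Gamma_i\ge\delta_i/5$ by (\ref{green}). Averaging $\ell\ge\Gamma_i+\Gamma_j$ over this sphere gives
\[
\delta_j\big(2+v_j^+(0)+o(1)\big)\ge\delta_i/5+2\delta_j(1-C\theta^2).
\]
By (\ref{small}), $\delta_i\le C\theta^2\delta_j$. Thus $j$ satisfies the conclusion of the lemma, contrary to assumption. This proves the claim.

Now use $R_i$ as the unit of length. On $B(o_i,7/4)\setminus B(o_i,1/4)$ the Cheng--Yau estimate bounds $\ell/\delta_i$ and its gradient. So the curvature tends to zero on $B(o_i,7/4)$, and the metric pulled back by $\exp_{o_i}$ tends to the Euclidean metric on $|x|\le3/2$. A radial geodesic of length $3/2$ cannot return to the cap, since the capped flank is nearly a Euclidean unit ball. Hence $v_i^+$ extends harmonically to $|x|<3/2$.

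Since $d(\exp x,o_i)\le|x|$, the bound (\ref{green}) gives $v_i^+\ge-C\theta^2$ for $|x|\ge1$, and so on the whole ball. Harnack's inequality and (\ref{small}) now give $\|v_i^+\|_{C^2(|x|\le5/4)}\le C\theta^2$. On the boundary of the neck, $\dev$ converges to
\[
\big|\,T\nabla^2T-3\,dT^2+|dT|^2dx^2\,\big|\big/|dT|^2,\qquad T=1/r+v_i^+-\gamma/2 .
\]
This expression vanishes for $T=1/r$, so it is at most $C\theta^2$. For small $\theta$ this contradicts $\dev=\theta$. $\square$

\medskip
From now on $\theta$, $\delta_0$ and $\kappa$ are fixed, and constants may depend on them. No level exceeds $\delta_0$, so iterating Lemma 3 shows that
\begin{equation}\label{iter}
\delta_i>\delta_*\ \text{ and }\ 2^n\delta_i>\delta_0\quad\Longrightarrow\quad R_i\,\omega>3^{-n}\kappa .
\end{equation}

\subsubsection{Every throat is a neck}

\noindent\textbf{Lemma 4.} \emph{If $\eps$ is small enough, every component of $S(\delta_0)$ is a $\delta_0$-neck, and $\delta_j=\delta_*$ for all $j$.}

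\medskip\noindent\emph{Proof.} Suppose the first assertion fails along a sequence with $\eps\to0$. Then $\Mt$ is connected. Let $F$ be the harmonic function on $\Mt$ with limits $\pm D/2$. The difference $\psi-F$ tends to zero at infinity and is subharmonic off the lower caps. On those caps it is at most $\ell$, because $F>-D/2$. The same argument applies to $F-\psi$, so
\begin{equation}\label{close}
|\psi-F|\le C\max_j\lambda_j\ll\delta_1 .
\end{equation}

Put $a=\pi/D$ and $\mu=1-a^2$, and define
\[
w=|\nabla F|^{1/2},\qquad \Psi=\cos^{1-2\mu}(a\psi)\,\cos^{\mu}(aF).
\]
At infinity $w=O(1/r)$, while $\Psi$ is bounded below by a positive multiple of $r^{\mu-1}$. So $w/\Psi$ attains its maximum at some point $P$. Rescale $h$ so that the maximum is $1$. Then $|\nabla F|\le1$ everywhere.

The function $\Psi$ is a weighted geometric mean of $\cos a\psi$, $\cos aF$ and $1$. Differentiating it gives
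\[
-\frac{\Delta\Psi}{\Psi}\ge(1-2\mu)\big[a^2W^2+a\tan(a\psi)\Delta\psi\big]+\mu a^2|\nabla F|^2+\mu(1-2\mu)a^2\tan^2(a\psi)\,W^2 .
\]
At $P$ the left side is at most $-\Delta w/w$. By (\ref{boch}) and (\ref{star}) this is at most $W^2+C\ell|\Delta\psi|$. On the caps $a\tan(a\psi)\Delta\psi\ge|\Delta\psi|/2\ell$, which absorbs the last term. Dividing by $\mu$, we obtain at $P$
\[
(3-2\mu)W^2\ge(1-\mu)\big[\,|\nabla F|^2+(1-2\mu)\tan^2(a\psi)\,W^2\big].
\]
Therefore $|\psi(P)|\le\pi/3+o(1)$ and $W(P)\ge|\nabla F(P)|/2\ge c$. The middles of the necks have been removed, so $P$ lies in a component $\mathcal C$ of $S(\delta_0)$ which is not a neck.

We next bound the geometry near $P$. Let $\ell(x)\ge\delta_1$. By (\ref{close}), $|\psi-\psi(x)|\le\delta_1/4$ on $B(x,\delta_1/8)$, so this ball meets no cap. On it, (\ref{BE}) with $\eta=-\frac32(\psi-\psi(x))^2$ gives $\Ric_4\ge0$. The Cheng--Yau estimate for $\psi-\psi(x)+\delta_1$ then gives $W(x)\le C$. Hence $\omega\le C$.

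Again by (\ref{close}), $\ell\ge\delta_1$ on $B(P,1/10)$. The weak Harnack inequality, applied to $\min(D/2\mp\psi,\delta_1)$, gives $\ell\ge c(\rho)$ on $B(P,\rho)$ for every $\rho$. A cap meeting this ball thus has $\delta_j$ bounded below. Since $\delta_*\to0$, it also has $R_j$ bounded below, by (\ref{iter}). Its distance from $\mathcal C$ is at least $R_j/2$. So every point of $\mathcal C$ at bounded distance from $P$ has a cap-free neighbourhood of uniform size. By (\ref{BEb}) and the Cheng--Yau estimate, $W$ is bounded there.

Lift these neighbourhoods by the exponential map and pass to the limit. We obtain solutions of $\Ric=-2d\psi^2$ carrying harmonic functions $\psi$ and $F$, with $w\le\cos\psi$ and with equality at $P$. Now
\[
(\Delta+W^2)w\ge0,\qquad(\Delta+W^2)\cos\psi=0 .
\]
The strong maximum principle, applied along chains of overlapping neighbourhoods, gives $w=\cos\psi$. Equality in (\ref{boch}) then makes $\nabla\psi$ parallel to $\nabla F$. As both functions are harmonic, $d\psi$ is a constant multiple of $dF$. The multiple is non-zero because $W(P)\ge c$. Thus $p$ is constant, and (\ref{peq}) gives $Y=0$.

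Returning to the sequence, $\dev\to0$ and $W/\cos^2\psi$ tends to a positive constant, uniformly on the part of $\mathcal C$ at bounded intrinsic distance from $P$. By (\ref{gauss}) and Myers' argument, the level surface through $P$ is closed and has bounded diameter. The gradient lines issuing from it sweep out all of $\mathcal C$ in bounded length. So $\mathcal C$ is a neck for small $\eps$, which is a contradiction.

Once every component is a neck, $\omega=0$. Then (\ref{iter}) forces $\delta_j=\delta_*$ for all $j$. $\square$

\subsubsection{The virial identity}

Consider a sequence of solutions with $\eps\to0$. By Lemma 4, $\Mt=\Mt_+\sqcup\Mt_-$, and all necks share the levels $\delta=\eps/\theta^2$ and $\lambda=\delta/\theta^2$. Put $Q=\sum_jq_j$. We compute the total scalar curvature of $\Mt_\pm$ in two ways.

\medskip\noindent\textbf{Lemma 5.} \emph{For small $\eps$, $\ \big|\int_{\Mt_\pm}\Scal\,\big|\le C\lambda^3Q$.}

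\medskip\noindent\emph{Proof.} On $\Mt_\pm$ the function $\ell$ is superharmonic and $0<\ell\le C\lambda$. Define
\[
V=-\frac{\Delta\sqrt\ell}{\sqrt\ell}=\frac{W^2}{4\ell^2}+\frac{|\Delta\ell|}{2\ell}.
\]
Since $\sqrt\ell$ is a positive solution of $(\Delta+V)f=0$, the Hardy inequality $\int V|B|^2\le\int|\nabla B|^2$ holds for compactly supported tensors $B$. By approximation it also holds for tensors that are $O(r^{-1})$ at infinity. From (\ref{star}), $|\Ric|\le C\ell^2V$. Integration by parts gives $3\int\ell^2W^2=\int\ell^3|\Delta\ell|$, so
\[
I:=\int\ell^4V\le C\lambda^3Q .
\]
The Cauchy--Schwarz and Hardy inequalities now give
\begin{equation}\label{dual}
\int|\Ric|\,|B|\le CI^{1/2}\|\nabla B\|_2,\qquad \int|\Ric|\,|B|^2\le C\lambda^2\|\nabla B\|_2^2 .
\end{equation}

Let $x^1,x^2,x^3$ be harmonic functions asymptotic to the coordinates of the end \cite{bartnik}. They differ from those coordinates by $O(r^{-1/2})$, with the corresponding decay of two derivatives. We have $(\Delta+|\Ric|)|\nabla x^a|\ge0$, and for small $\lambda$ the function $1+\sqrt\ell$ is a supersolution of the same operator. Hence $|\nabla x^a|\le2$.

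Put $A^a=\nabla^2x^a$ and $\tau=\sum_adx^a\otimes dx^a-h$. Integrate the Bochner formula as in \cite{bartnik}. The boundary term vanishes by the stated decay, so
\begin{equation}\label{bm}
0=\sum_a\|A^a\|_2^2+\int\Scal+\int\langle\Ric,\tau\rangle .
\end{equation}
Since $|\nabla\tau|\le C\sum_a|A^a|$, it is enough by (\ref{dual}) to show that $\|A^a\|_2\le CI^{1/2}$.

Regard $A^a$ as a one-form with values in the cotangent bundle, and let $\mathbb D=d^\nabla+(d^\nabla)^*$ act on forms with values in that bundle. In three dimensions $\Ric$ determines the full curvature, so $|\mathbb DA^a|\le C|\Ric|$. The Weitzenb\"ock formula and (\ref{dual}) give
\[
\|\nabla B\|_2^2\le2\|\mathbb DB\|_2^2
\]
for compactly supported $B$. Applying this to cut-offs of an $L^2$ solution of $\mathbb DB=0$ shows that such a solution is parallel, and hence zero. Therefore the forms $\mathbb DB$, with $B$ compactly supported, are dense in $L^2$. Finally,
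\[
\Big|\int\langle A^a,\mathbb DB\rangle\Big|\le C\int|\Ric|\,|B|\le CI^{1/2}\|\mathbb DB\|_2 ,
\]
which is the required bound. $\square$

\medskip
For the second computation, surround each cap by the ball $r\le2$ in the chart (\ref{chart}), and let $n$ be the outward normal of this ball. Outside the balls $\Scal=-2W^2$ and $\ell$ is harmonic. The exterior thus contributes $2\oint\ell\,\partial_n\ell$ for each ball.

Inside a ball we use the integrated Bianchi identity \cite{herzlich} with the dilation $X=x^a\partial_a$, which satisfies $\nabla X=\mathrm{Id}+O(\lambda^2)$. The Einstein tensor $G$ has trace $-\frac12\Scal$, and on the boundary it equals $W^2h-2\,d\ell^2$. Hence
\[
\int_{\rm ball}\Scal=-2\oint G(X,n)+O(\lambda^3q_j).
\]
Adding the two contributions and using (\ref{chart}), we find that each cap accounts for
\[
2\lambda q_j\left\{\oint_{r=2}\big[u\,u_r+r\,(2u_r^2-|\nabla u|^2)\big]+o(1)\right\},\qquad u=1/r+v_1 ,
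\]
where the integral is Euclidean. The terms involving only $1/r$ cancel pointwise. The terms quadratic in $v_1$ give $\int|\nabla v_1|^2-\int|\nabla v_1|^2=0$, by the identities of Green and Rellich. The cross terms give $-4\pi v_1(0)$.

By (\ref{excess}) with $\gamma=\theta^2$, the values of $v_1(0)$ on the two caps of a neck add up to $\theta^4+o(1)$. This holds uniformly in $j$, since Lemma 2 applies to any sequence of necks. As $\lambda\theta^4=\eps$, summing over all caps gives
\begin{equation}\label{virial}
\int_{\Mt_+}\Scal+\int_{\Mt_-}\Scal=-8\pi\,\eps\,Q\,(1+o(1)).
\end{equation}
By Lemma 5 the left side is $O(\eps^3Q)$. This is impossible for small $\eps>0$, and the theorem is proved. $\square$

\section{Geodesics, lensing and perihelion precession}

The theorem makes spherical symmetry a consequence of the field equations whenever $D<\pi+\eps_0$. We record what this means for the observables considered in \cite{kss}. No novelty is claimed for the spherical formulae themselves.

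Let $m$ be the mass at the upper end, and put $x=\pi/2-\psi$. Then $U=-mx/q$, and the areal radius is $r=e^{-U}\sqrt{l^2+q^2}$. Expanding in $1/r$ gives
\[
-g_{tt}=1-\frac{2m}r-\frac{mb}{3r^3}+\cdots,\qquad g^{rr}=1-\frac{2m}r-\frac b{r^2}+\cdots,\qquad b=q^2+m^2 .
\]
This is the series solution of \cite{kss}, with $c_1=-2m$. Every geodesic is planar. With energy $E$, angular momentum $J$, and $L=0$ or $1$ for null or timelike motion, the exact orbit equation is
\begin{equation}\label{orbit}
\Big(\frac{dx}{d\phi}\Big)^2=\frac{q^2}{J^2}\Big(E^2e^{4mx/q}-L\,e^{2mx/q}\Big)-\sin^2x .
\end{equation}
For $u=x/q$ in the weak field, it becomes
\begin{equation}\label{binet}
u''+u=\frac m{J^2}\big(2E^2e^{4mu}-Le^{2mu}\big)+\frac23q^2u^3+O(q^4u^5).
\end{equation}

\subsection{Bending of light}

For $L=0$ and impact parameter $B=J/E$, equation (\ref{binet}) gives
\[
\Delta\phi=\frac{4m}B+\frac{\pi\,(15m^2+b)}{4B^2}+O(B^{-3}),
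\]
in agreement with \cite{cai}, where higher orders can be found. By the theorem, the deflection does not depend on the direction of incidence at any order. A static wormhole that lenses anisotropically must have $D\ge\pi+\eps_0$.

\subsection{Precession of the perihelion}

For $L=1$, insert the Kepler orbit $u=(1+e\cos\phi)/l_0$, with $l_0=J^2/m$, on the right of (\ref{binet}). The resonant terms give an advance per revolution
\[
\Delta\phi=\frac{6\pi m}{l_0}+\frac{\pi b}{l_0^2}\Big(2+\frac{e^2}2\Big)+O\Big(\frac{m^2}{l_0^2},\frac{mb}{l_0^3},\frac{b^2}{l_0^4}\Big).
\]
The KR coefficient in \cite{kss} is $1+e^2/2$. The difference comes from the term $mb/3r^3$ in $g_{tt}$, which is dropped there but contributes at the same order.

\section{Conclusions}

We have shown that the uniqueness of the Ellis--Bronnikov wormhole persists beyond the threshold $D=\pi$ of \cite{yaz,nmt}. In four dimensions the inequality $D\ge\pi$ is replaced by an alternative: either the solution is Ellis--Bronnikov, or $D\ge\pi+\eps_0$. The constant is the same for all orientable topologies and all scales.

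The mechanism is visible in (\ref{excess}) and (\ref{virial}). A small excess $D-\pi$ can only appear as an external axion potential felt by each throat. That potential gives an interaction energy proportional to $(D-\pi)Q$, whereas staticity allows only a term of third order in $D-\pi$.

The proof uses compactness, so it gives no numerical value for $\eps_0$. We have not determined the optimal constant or classified solutions with larger $D$. Those questions, and the corresponding gap in higher dimensions, require further work.

\end{document}
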